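\documentclass[a4paper]{amsart}

\usepackage[margin=3cm]{geometry}
\usepackage{amssymb}
\usepackage{mathtools}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}

\theoremstyle{definition}
\newtheorem{notation}[theorem]{Notation}

\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\BB}{\mathcal{B}}
\newcommand{\CC}{\mathcal{C}}
\newcommand{\GG}{\mathcal{G}}
\newcommand{\NN}{\mathcal{N}}
\newcommand{\RR}{\mathcal{R}}
\newcommand{\Sr}{\mathcal{S}}
\newcommand{\UU}{\mathcal{U}}
\newcommand{\coker}{\operatorname{coker}}
\newcommand{\rank}{\operatorname{rank}}

\begin{document}

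\title[The regular closure of the lamplighter group algebra]{Unit-regularity and $K$-theory of the regular closure of the lamplighter group algebra}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
We study the $*$-regular closure, in the algebra of affiliated operators, of the crossed product of a ring of measurable functions by a probability-preserving transformation. We show that every matrix over this closure can be reduced to a trivial form by passing finitely many times to an induced transformation. We deduce that the closure is unit-regular, and that its finitely generated projective modules are classified by certain integer-valued functions, modulo those with bounded ergodic sums. This gives a positive answer to a question of Ara and Goodearl for the lamplighter group, and for every extension of $\Z$ by an abelian normal subgroup, over every conjugation-closed subfield of $\C$. We then use our description to identify the subgroup of $\R$ generated by the $\ell^2$-Betti numbers that arise from such a group.
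\end{abstract}

\maketitle

\section{Introduction}

This paper has two aims. The first is to determine the $*$-regular closure of the group algebra of the lamplighter group $(\Z/2)\wr\Z$ in its algebra of affiliated operators. We describe the elements of this ring, and we prove that it is unit-regular whatever the field of coefficients. The second is to compute its nonstable $K$-theory. We classify its finitely generated projective modules, and show that one of them embeds in another exactly when certain ergodic sums are bounded below. In particular, its $K_0$-group is a dimension group. Both results hold for every semidirect product $A\rtimes\Z$ with $A$ countable and abelian.

Linnell and Schick introduced the $*$-regular closure $\RR(\Bbbk G)$ of a group algebra in \cite{LinnellSchick} as a tool for the Atiyah problem, which asks for the possible von Neumann dimensions of kernels of matrices over $\Bbbk G$. By work of Jaikin-Zapirain \cite{Jaikin}, these dimensions generate the range of the canonical state on $K_0(\RR(\Bbbk G))$. For elementary amenable groups with a bound on the orders of finite subgroups, the closure is semisimple Artinian \cite{Linnell, LinnellSchick}. The lamplighter group is the basic example with no such bound, and it behaves quite differently. Grigorchuk and \.Zuk found a kernel of dimension $1/3$ \cite{GrigorchukZuk} (see also \cite{DicksSchick}), Grabowski found kernels of transcendental dimension \cite{Grabowski}, and Elek showed that the rank completion of the closure is von Neumann's continuous ring \cite{Elek}.

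Ara and Goodearl observed in \cite[\S6]{AraGoodearl} that $\RR(\Bbbk G)$ is unit-regular whenever $\Bbbk$ is uncountable. The underlying argument, due to Goodearl and Menal \cite{GoodearlMenal}, chooses a scalar outside a countable set of eigenvalues. Over a countable field there may be no such scalar, and a regular algebra with a faithful rank function can then fail to be unit-regular \cite{ChuangLee}. So Ara and Goodearl asked in \cite[Question~6.4]{AraGoodearl} whether $\RR(\Bbbk G)$ is unit-regular when $\Bbbk$ is countable, for example when $\Bbbk=\Q$. For the lamplighter group, they determined the closure of a subalgebra generated by one partial isometry. Ara and Claramunt \cite{AraClaramunt1, AraClaramunt2} then studied an increasing sequence of subalgebras built from first returns to clopen sets. They found noncommutative rational series in the closures of these subalgebras, and used them to produce many new $\ell^2$-Betti numbers. These results describe parts of $\RR(\Bbbk G)$. To decide whether cancellation holds, we need control of all of its projective modules.

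We obtain that control by iterating the passage to first returns. The sets on which we induce are no longer clopen: at each stage they are defined by rank conditions on matrices produced at the stage before. In \S\ref{sec:return} we introduce \emph{return-closed} rings of measurable functions, in which this iteration can be carried out. In \S\ref{sec:reduction} we prove that it terminates. The reason is that inducing removes the points at which the constant term of a linear pencil is invertible, and once these are gone, two steps of Kronecker's reduction lower the size of the pencil at every point at once. In \S\ref{sec:ktheory} we combine this with a matching argument to prove our main result, Theorem~\ref{thm:main}. It applies to any probability-preserving transformation and any invariant $*$-ring of coefficients.

In \S\ref{sec:groups} we specialise to groups, and answer Ara and Goodearl's question for $A\rtimes\Z$. We do not answer it for arbitrary groups; Remark~\ref{rmk:limits} explains where our argument uses that $A$ is abelian.

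In \S\ref{sec:betti} we apply our results to the Atiyah problem. We show that the $\ell^2$-Betti numbers arising from $A\rtimes\Z$ generate the same group as the measures of the sets produced by our iteration. If $\Bbbk$ contains all roots of unity, we deduce that for $L\wr\Z$, with $L$ a nontrivial finite abelian group, this group is a $\Q$-algebra that does not depend on $L$.

\section{Preliminaries}

\subsection{Regular rings and affiliated operators}\label{ssec:regular}

Our references for this subsection are \cite{Goodearl} and \cite[Chapter~8]{Lueck}. Rings are unital, and modules are right modules, on which matrices act from the left. A ring $R$ is \emph{regular} if for each $x\in R$ there exists $y\in R$ with $xyx=x$; equivalently, each $R/xR$ is projective. In that case each $M_N(R)$ is regular, and finitely generated submodules of projective modules are direct summands. If $y$ can always be chosen invertible, then $R$ is \emph{unit-regular}. By \cite[Theorem~4.1]{Goodearl}, a regular ring $R$ is unit-regular if and only if $\ker x\cong\coker x$ for every $x\in R$, regarded as an endomorphism of the module $R$.

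A regular ring with involution is \emph{$*$-regular} if $x^*x=0$ implies $x=0$. Each $x$ then has a \emph{Moore--Penrose inverse}: this is the unique $x^+$ such that $xx^+x=x$, $x^+xx^+=x^+$, and both $xx^+$ and $x^+x$ are self-adjoint. By uniqueness, a $*$-regular subring is closed under $x\mapsto x^+$.

Let $\NN$ be a von Neumann algebra with a faithful normal tracial state $\tau$. The closed densely defined operators affiliated with $\NN$ form a $*$-regular ring $\UU$. Every finitely generated projective $\UU$-module is isomorphic to $p\,\UU^N$ for a projection $p\in M_N(\NN)$, and $\dim(p\,\UU^N)\coloneqq\sum_i\tau(p_{ii})$ defines an additive dimension that vanishes only on the zero module. So a square matrix over $\UU$ with zero kernel is invertible.

Each $*$-subring of $\UU$ lies in a smallest $*$-regular subring, its \emph{$*$-regular closure} \cite[Proposition~6.2]{AraGoodearl}. A subring $S\subset\UU$ is \emph{rationally closed} if every square matrix over $S$ that is invertible over $\UU$ is invertible over $S$. The smallest rationally closed subring containing a given subring is its \emph{rational closure}. Regular subrings are rationally closed, because $xyx=x$ forces $y=x^{-1}$ when $x$ is invertible. The rational closure of a $*$-subring is a $*$-subring, because $S^*$ is rationally closed whenever $S$ is.

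\subsection{Crossed products and induced transformations}\label{ssec:crossed}

Let $T$ be an invertible measure-preserving transformation of a standard probability space $(\Omega,\mu)$. We do not assume that $T$ is ergodic or aperiodic. Sets and functions are always taken modulo null sets.

\begin{notation}\label{not:crossed}
We write $\NN$ for the von Neumann algebra $L^\infty(\Omega)\rtimes_T\Z$, and $\UU$ for its algebra of affiliated operators. The letter $u$ denotes the canonical unitary, so that
\[
uf=(f\circ T)u,\qquad \tau(f)=\int f\,d\mu,\qquad\text{and}\qquad \tau(fu^j)=0\quad\text{for } j\neq0.
\]
The ring $L^0(\Omega)$ of all measurable complex functions is a subring of $\UU$. For a subring $D\subset L^0(\Omega)$ that is invariant under $T$ and $T^{-1}$, we write $D\rtimes\Z$ for the subring $\sum_{j\in\Z}Du^j$ of $\UU$.
\end{notation}

Let $E\subset\Omega$ be measurable and put $e=1_E$. By Poincar\'e recurrence, the return time $r_E(\omega)=\min\{j\ge1:T^j\omega\in E\}$ is finite for almost all $\omega\in E$. The \emph{induced transformation} $T_E\colon\omega\mapsto T^{r_E(\omega)}\omega$ of $E$ is invertible and measure-preserving, with inverse $(T^{-1})_E$. We extend functions on $E$ by zero to $\Omega$. The sets $E_j\coloneqq\{\omega\in E:r_E(\omega)=j\}$ partition $E$, and so do the sets $T^jE_j$. Hence the strongly convergent sum
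\[
u_E\coloneqq\sum_{j\ge1}1_{E_j}u^j
\]
is a unitary of $e\NN e$, and $u_Ef=(f\circ T_E)u_E$ for $f\in L^0(E)$. Positive powers of $u_E$ involve only positive powers of $u$, so $\tau(fu_E^j)=0$ for bounded $f$ and $j\ne0$. Thus, if $\mu(E)>0$, then $L^\infty(E)$ and $u_E$ generate a copy of $L^\infty(E)\rtimes_{T_E}\Z$. We regard its algebra $\UU_E$ of affiliated operators as a subring of $e\,\UU e$.

The \emph{ergodic sums} of a real function $h$ are the functions $\sum_{i=0}^{j-1}h\circ T^i$ for $j\ge0$. When we say that they are bounded, or bounded below, we mean by a constant that is independent of $j$ and of the point. If they are bounded, then $\int h\,d\mu=0$. If $h$ is supported in $E$, then its ergodic sums for $T$ and for $T_E$ take the same values. In particular, by telescoping,
\begin{equation}\label{eq:telescope}
h\circ T_E-h\text{ has bounded ergodic sums for every bounded $h$ supported in $E$.}
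\end{equation}

\section{Return-closed rings of functions}\label{sec:return}

For measurable $E\subset\Omega$ and $a\in M_N(L^0(\Omega))$, we define the \emph{return product} $a^{[E]}\in M_N(L^0(E))$ by
\[
a^{[E]}(\omega)=a(\omega)\,a(T\omega)\cdots a(T^{r_E(\omega)-1}\omega)\qquad\text{for }\omega\in E.
\]
The number of factors is usually unbounded, but the following lemma computes the product with a single matrix inversion. Its first part uses independence of eigenspaces, as in \cite{GoodearlMenal}.

\begin{lemma}\label{lem:return}
Let $a\in M_N(L^0(\Omega))$, let $E\subset\Omega$ be measurable, and put $e=1_E$. Then
\begin{enumerate}
\item\label{it:invertible} $1-au$ is invertible in $M_N(\UU)$; and
\item\label{it:formula} $e\,au\,\big(1-(1-e)au\big)^{-1}e=a^{[E]}u_E$.
\end{enumerate}
\end{lemma}

\begin{proof}
For each $z\in\C$ with $|z|=1$, there is a trace-preserving automorphism of $\NN$ that fixes $L^\infty(\Omega)$ and sends $u$ to $zu$. It extends to an automorphism of $\UU$ that fixes $L^0(\Omega)$. So the submodules $K_z\coloneqq\ker(1-zau)$ of $\UU^N$ all have the same dimension. They are eigenspaces of $au$ for distinct eigenvalues, so their sum is direct. Hence $j\dim K_1\le N$ for every $j$. Thus $K_1=0$, which gives~(\ref{it:invertible}).

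For~(\ref{it:formula}), let $y=(1-e)au$, so that $1-y$ is invertible by~(\ref{it:invertible}). Fix $j\ge1$. On $E_j$, the function $e\circ T^i$ is $0$ for $0<i<j$, and is $1$ for $i=j$. Hence $1_{E_j}au\,y^{j}=0$, and
\[
1_{E_j}au\,y^{i}=1_{E_j}\,a\,(a\circ T)\cdots(a\circ T^{i})\,u^{i+1}\qquad\text{for }0\le i<j.
\]
The first of these identities gives $1_{E_j}au(1-y)^{-1}=\sum_{i<j}1_{E_j}au\,y^i$. Since $u^{i+1}e=(e\circ T^{i+1})u^{i+1}$, only the term with $i=j-1$ survives right multiplication by $e$. So
\[
1_{E_j}au(1-y)^{-1}e=1_{E_j}a^{[E]}u^j=1_{E_j}a^{[E]}u_E.
\]
The supremum of the projections $1_{E_j}$ is $e$, and~(\ref{it:formula}) follows.
\end{proof}

For $f\in L^0(\Omega)$, the Moore--Penrose inverse $f^+$ equals $1/f$ where $f\neq0$, and vanishes elsewhere. We say that a $*$-subring $D\subset L^0(\Omega)$ is \emph{return-closed} if
\begin{itemize}
\item $f\circ T$, $f\circ T^{-1}$ and $f^+$ belong to $D$ for every $f\in D$; and
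\item whenever $1_E\in D$ and $a\in M_N(D)$, the return product $a^{[E]}$ belongs to $M_N(D)$, and so does the return product formed with $T^{-1}$ in place of $T$.
\end{itemize}
Every $*$-subring $D_0\subset L^0(\Omega)$ lies in a smallest return-closed ring, which we call its \emph{return closure}. It consists of the functions obtained from $D_0$ by finitely many applications of the $*$-ring operations and the operations just listed.

\begin{notation}\label{not:D}
Given a return-closed ring $D$, we write $\Sr$ for the rational closure of $D\rtimes\Z$ in $\UU$, and $\BB$ for the Boolean algebra of sets $E$ with $1_E\in D$. We write $\CC$ for the additive group generated by $\{1_E:E\in\BB\}$, $\CC^+$ for the set of its nonnegative elements, and $\CC_b$ for the subgroup of functions in $\CC$ with bounded ergodic sums.
\end{notation}

The set on which a function $f\in D$ is nonzero belongs to $\BB$, because its indicator function is $ff^+$. So $\CC$ consists of the bounded integer-valued functions in $D$.

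\begin{lemma}\label{lem:induced}
Let $D$ be return-closed, let $E\in\BB$ have positive measure, and put $e=1_E$. Then $eD\subset L^0(E)$ is return-closed for $T_E$. The rational closure $\Sr_E$ of $eD\rtimes_{T_E}\Z$ in $\UU_E$ is contained in $e\Sr e$; in particular, $u_E,u_E^*\in\Sr$.
\end{lemma}

\begin{proof}
If $f\in eD$, then $f\circ T_E=a^{[E]}$ for $a=(1-e+f)\circ T$, and so $f\circ T_E\in eD$. Clearly $f^+\in eD$. If $F\in\BB$ is contained in $E$ and $a\in M_N(eD)$, then the return product of $a$ on $F$ for $T_E$ equals the return product of $a+(1-e)1_N$ on $F$ for $T$. The same arguments apply to $T^{-1}$, so $eD$ is return-closed.

Lemma~\ref{lem:return} with $a=1$ shows that $u_E\in e\Sr e$, and hence $u_E^*\in e\Sr e$. If $y\in M_N(e\Sr e\cap\UU_E)$ is invertible over $\UU_E$, then its inverse is $e(y+1-e)^{-1}e$, which lies in $M_N(e\Sr e)$. So $e\Sr e\cap\UU_E$ is rationally closed in $\UU_E$, and therefore contains $\Sr_E$.
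\end{proof}

We need matrices whose size varies from point to point. We write $M_\infty(\Sr)$ for the infinite matrices over $\Sr$ with finitely many nonzero entries.

\begin{notation}\label{not:type}
For $m\in\CC^+$, we write $p_m$ for the diagonal projection $\operatorname{diag}(1_{\{m\ge1\}},1_{\{m\ge2\}},\dots)$, and $P(m)$ for the projective module $\bigoplus_{i\ge1}1_{\{m\ge i\}}\Sr$. A \emph{matrix of type $(n,m)$} is an element of $p_nM_\infty(\Sr)p_m$; equivalently, it is a homomorphism $P(m)\to P(n)$. The zero matrix of type $(n,m)$ is denoted $0_{n,m}$.
\end{notation}

If $a$ is a matrix of type $(n,m)$ with entries in $D$, then $a(\omega)$ is a complex $n(\omega)\times m(\omega)$ matrix, and we write $\rank a$ for the function $\omega\mapsto\rank a(\omega)$. Permuting coordinates on each of the finitely many sets on which $m$ and $m'$ are constant gives an isomorphism $P(m)\oplus P(m')\cong P(m+m')$. It and its inverse have entries in $D$, and we use it without comment.

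We finish this section with two standard pieces of linear algebra. The first is Gaussian elimination, and the second is the usual linearisation of rational expressions (compare \cite[\S7.1]{Cohn}).

\begin{lemma}\label{lem:gauss}
Let $D$ be return-closed, and let $a$ be a matrix of type $(n,m)$ over $D$. Then $r\coloneqq\rank a$ belongs to $\CC^+$, and there are matrices $g$ and $h$ of types $(n,n)$ and $(m,m)$, invertible over $D$, such that $gah=p_r$.
\end{lemma}

\begin{lemma}\label{lem:linearise}
Let $D$ be return-closed. Every finite matrix over $\Sr$ has the form $v(a+bu)^{-1}w$, where $a$, $b$, $v$ and $w$ are finite matrices over $D$, and $a+bu$ is square and invertible over $\Sr$.
\end{lemma}

Both proofs are in Appendix~\ref{sec:appendix}, beginning on page~\pageref{proof:gauss}.

\section{Reduction of matrices over the rational closure}\label{sec:reduction}

Throughout this section $D$ is a return-closed ring. Let $x$ and $x'$ be matrices of types $(n,m)$ and $(n',m')$. We write $x\approx x'$ if
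\begin{itemize}
\item there are $l,l'\in\CC^+$ and isomorphisms $g,h$ of $\Sr$-modules with $g(x\oplus p_l)h=x'\oplus p_{l'}$; and
\item $(m-n)-(m'-n')\in\CC_b$.
\end{itemize}
This is an equivalence relation, and it respects direct sums. Equivalent matrices have isomorphic kernels and isomorphic cokernels.

\begin{theorem}\label{thm:reduction}
For every matrix $x$ of type $(n,m)$ over $\Sr$, there exist $k,c\in\CC^+$ such that $x\approx 0_{c,k}$. In particular,
\[
\ker x\cong P(k),\qquad \coker x\cong P(c),\qquad\text{and}\qquad (k-c)-(m-n)\in\CC_b.
\]
\end{theorem}

The proof uses Proposition~\ref{prop:induce} and Lemma~\ref{lem:staircase} below, and both rest on Schur complements. Suppose that $x$ is a $2\times2$ block matrix whose block $x_{11}\colon P(m_1)\to P(n_1)$ is an isomorphism, and that $m_1-n_1\in\CC_b$. Then block row and column operations give
\begin{equation}\label{eq:schur}
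\begin{pmatrix}x_{11}&x_{12}\\x_{21}&x_{22}\end{pmatrix}\approx x_{22}-x_{21}x_{11}^{-1}x_{12}.
\end{equation}

A \emph{pencil} of type $(n,m)$ is a matrix $a+bu$, where $a$ and $b$ are matrices over $D$ of types $(n,m)$ and $(n,m\circ T)$. We call $a$ its \emph{constant term}. If $g$ and $h$ are matrices over $D$ of compatible types, then
\[
g(a+bu)h=gah+g\,b\,(h\circ T)\,u
\]
is again a pencil. For $E\in\BB$ of positive measure, a \emph{pencil over $E$} is a pencil $a+bu_E$ for the transformation $T_E$ and the ring $1_ED$. An equivalence $x\approx x'$ for this induced system is also an equivalence for the original system. Indeed, the matrices that implement it have entries in $\Sr$ by Lemma~\ref{lem:induced}, and boundedness of ergodic sums means the same thing for $T_E$ as for $T$.

\begin{proposition}\label{prop:induce}
Let $x$ be a pencil of type $(n,m)$ with constant term $a$, and put $r=\rank a$. Let $E\in\BB$ be the complement of $\{r=m=n\}$, and put $e=1_E$. If $E$ is null, then $x\approx0_{0,0}$. Otherwise $x$ is equivalent to a pencil over $E$ of type $(en,em)$ with constant term $p_{er}$.
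\end{proposition}

\begin{proof}
By Lemma~\ref{lem:gauss} we may assume that $x=p_r-bu$. We work in $M_N(\Sr)$ for some $N\ge m,n$. Put $f=1-e$ and $y=fbu$, so that $fp_r=fp_m=fp_n$ and $y=fy$. With respect to the decompositions $P(m)=P(fm)\oplus P(em)$ and $P(n)=P(fm)\oplus P(en)$,
\[
x=\begin{pmatrix}p_{fm}-yf&-ye\\-ebuf&p_{er}-ebue\end{pmatrix}.
\]
By Lemma~\ref{lem:return}(\ref{it:invertible}), $1-fy=1-y$ is invertible over $\Sr$, and hence so is $1-yf$. Since $yf=p_{fm}(yf)p_{fm}$, the upper left block is an automorphism of $P(fm)$, with inverse $p_{fm}(1-yf)^{-1}$.

Let $z=y(1-y)^{-1}$. Then $z=fz=p_{fm}z$, and so $(1-yf)z=(1-y)z=y$. Thus $p_{fm}(1-yf)^{-1}y=z$. Also $1+z=(1-y)^{-1}$. Now \eqref{eq:schur} and Lemma~\ref{lem:return}(\ref{it:formula}) give
\[
x\approx p_{er}-ebue-ebu\,z\,e=p_{er}-e\,bu\,(1-y)^{-1}e=p_{er}-b^{[E]}u_E.
\]
If $E$ is null, the right-hand side is $0_{0,0}$. Otherwise, $b^{[E]}$ has entries in $eD$ because $D$ is return-closed, and $b^{[E]}(\omega)$ is an $n(\omega)\times m(T_E\omega)$ matrix for $\omega\in E$. So the right-hand side is a pencil over $E$ of the required kind.
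\end{proof}

The two parts of the next lemma are versions, with variable coefficients, of the steps in the staircase algorithm for Kronecker's canonical form \cite{VanDooren}.

\begin{lemma}\label{lem:staircase}
Let $x$ be a pencil of type $(n,m)$ with constant term $a$, and put $r=\rank a$. Then
\begin{enumerate}
\item\label{it:columns} $x\approx x'\oplus0_{0,k}$ for some $k\in\CC^+$ and some pencil $x'$ of type $(n',r)$ with $n'\le n$; and
\item\label{it:rows} $x\approx x''\oplus0_{c,0}$ for some $c\in\CC^+$ and some pencil $x''$ of type $(r,m')$ with $m'\le m$.
\end{enumerate}
\end{lemma}

\begin{proof}
By Lemma~\ref{lem:gauss} we may assume that $a=p_r$.

For~(\ref{it:columns}), decompose $P(m)=P(r)\oplus P(m-r)$. The restriction of $x$ to the second summand has the form $b'u$, where $b'$ is a matrix over $D$ of type $(n,(m-r)\circ T)$. Let $s=\rank b'$, and use Lemma~\ref{lem:gauss} to choose $g$ and $h$ with $gb'h=p_s$. After replacing $x$ by $g\,x\,(p_r\oplus(h\circ T^{-1}))$, we may assume that $b'=p_s$. Put $s'=s\circ T^{-1}$ and $k=m-r-s'$; then $k\ge0$. We now have
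\[
x=\begin{pmatrix}*&p_su&0\\x'&0&0\end{pmatrix}\colon P(r)\oplus P(s')\oplus P(k)\to P(s)\oplus P(n-s),
\]
where $x'$ is a pencil of type $(n-s,r)$. The block $p_su=up_{s'}$ is an isomorphism $P(s')\to P(s)$, and $s'-s\in\CC_b$ by~\eqref{eq:telescope}. So \eqref{eq:schur}, applied to this block, gives $x\approx x'\oplus0_{0,k}$.

For~(\ref{it:rows}), decompose $P(n)=P(r)\oplus P(n-r)$. The component of $x$ in the second summand has the form $b'u$, where $b'$ now has type $(n-r,m\circ T)$. Again let $s=\rank b'$ and choose $g$ and $h$ with $gb'h=p_s$. Replace $x$ by $(p_r\oplus g)\,x\,(h\circ T^{-1})$, and put $s'=s\circ T^{-1}$ and $c=n-r-s$. Then
\[
x=\begin{pmatrix}*&x''\\p_su&0\\0&0\end{pmatrix}\colon P(s')\oplus P(m-s')\to P(r)\oplus P(s)\oplus P(c),
\]
where $x''$ is a pencil of type $(r,m-s')$. As before, \eqref{eq:schur} gives $x\approx x''\oplus0_{c,0}$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:reduction}]
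By Lemma~\ref{lem:linearise}, $x=vy^{-1}w$ for an invertible pencil $y$ of some constant size $l$ and matrices $v,w$ over $D$. We may replace $v$ by $p_nv$ and $w$ by $wp_m$. Then
\[
\begin{pmatrix}y&w\\-v&0\end{pmatrix}
\]
is a pencil of type $(l+n,l+m)$, and it is equivalent to $x$ by~\eqref{eq:schur}. So it is enough to treat pencils.

We show by induction on $N$ that the conclusion holds for every system $(\Omega,\mu,T,D)$ and every pencil $x$ of type $(n,m)$ with $m,n\le N$. If $N=0$, then $x=0_{0,0}$. Suppose that $N\ge1$, and let $r$ and $E$ be as in Proposition~\ref{prop:induce}. If $E$ is null, then we are done. Otherwise, $x$ is equivalent to a pencil over $E$ whose constant term has rank $er$. Wherever $r=N$ we have $r=m=n$, and hence
\[
er\le N-1.
\]
We now work in the induced system, which is return-closed by Lemma~\ref{lem:induced}. Lemma~\ref{lem:staircase}(\ref{it:columns}) gives $x\approx x'\oplus0_{0,k_1}$, where $x'$ is a pencil over $E$ of type $(n',er)$. The rank $r'$ of the constant term of $x'$ is at most $er$. So Lemma~\ref{lem:staircase}(\ref{it:rows}) gives $x'\approx x''\oplus0_{c_1,0}$, where $x''$ is a pencil over $E$ of type $(r',m')$ with $r',m'\le er\le N-1$. By the induction hypothesis for the induced system, $x''\approx0_{c_2,k_2}$ for some $c_2,k_2$. Hence $x\approx0_{c_1+c_2,\,k_1+k_2}$.
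\end{proof}

\section{\texorpdfstring{$K$}{K}-theory and unit-regularity of regular closures}\label{sec:ktheory}

Theorem~\ref{thm:reduction} expresses kernels and cokernels in terms of the modules $P(m)$. In this section we compare these modules with one another, and so obtain our main theorem. The criterion in part~(\ref{it:compare}) is modelled on the Gottschalk--Hedlund theorem \cite{GottschalkHedlund} and on the ordered cohomology of a homeomorphism \cite{BoyleHandelman}.

\begin{theorem}\label{thm:main}
Let $T$ be an invertible measure-preserving transformation of a standard probability space $(\Omega,\mu)$. Let $D_0\subset L^0(\Omega)$ be a $*$-subring that is invariant under $T$ and $T^{-1}$, and let $\RR$ be the $*$-regular closure of $D_0\rtimes\Z$ in $\UU$. Let $D$ be the return closure of $D_0$, and adopt Notation~\ref{not:D} and~\ref{not:type}. Then
\begin{enumerate}
\item\label{it:closure} $\RR$ equals the rational closure $\Sr$ of $D\rtimes\Z$;
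\item\label{it:unitregular} $\RR$ is unit-regular;
\item\label{it:compare} every finitely generated projective $\RR$-module is isomorphic to $P(m)$ for some $m\in\CC^+$; the module $P(m)$ embeds in $P(n)$ if and only if the ergodic sums of $n-m$ are bounded below; and $P(m)\cong P(n)$ if and only if they are bounded; and
\item\label{it:K0} the map $m\mapsto[P(m)]$ induces an isomorphism $\CC/\CC_b\cong K_0(\RR)$ that carries the image of $\CC^+$ onto the positive cone, and $K_0(\RR)$ is a dimension group.
\end{enumerate}
\end{theorem}

The isomorphisms that we need come from the following proposition. Its proof resembles the matching of nested parentheses, one level at a time.

\begin{proposition}\label{prop:matching}
Let $D$ be return-closed, and let $m,n\in\CC^+$. If the ergodic sums of $n-m$ are bounded below, then there exists $l\in\CC^+$ such that $P(n)\cong P(m)\oplus P(l)$ and $n-m-l\in\CC_b$. If they are bounded, then $P(m)\cong P(n)$.
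\end{proposition}

\begin{proof}
Put $h=n-m$, and let $M\ge0$ be an integer such that all ergodic sums of $h$ are at least $-M$. We prove the first statement by induction on $M$. If $M=0$, then $h\ge0$ and we take $l=h$.

Suppose that $M\ge1$. Since $P(\min(m,n))$ is a summand of both modules, we may subtract $\min(m,n)$ from $m$ and $n$, and so assume that they have disjoint supports. Let $E=\{h\ne0\}$. If $E$ is null, there is nothing to prove. Otherwise let
\[
F=\{\omega\in E: h(T_E^{-1}\omega)<0<h(\omega)\}.
\]
By Lemma~\ref{lem:induced}, both $1_F$ and $1_F\circ T_E$ belong to $\CC^+$, and left multiplication by $u_E$ is an isomorphism $P(1_F)\to P(1_F\circ T_E)$. The functions $n'=n-1_F$ and $m'=m-1_F\circ T_E$ are nonnegative, and
\begin{equation}\label{eq:splitoff}
P(n)\cong P(n')\oplus P(1_F)\qquad\text{and}\qquad P(m)\cong P(m')\oplus P(1_F).
\end{equation}
Put $h'=n'-m'=h+1_F\circ T_E-1_F$. Then $h'-h\in\CC_b$ by~\eqref{eq:telescope}.

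We claim that all ergodic sums of $h'$ are at least $-M+1$. Since $h'$ is supported in $E$, we may use sums for $T_E$. Fix $\omega\in E$, and choose integers $(S_i)_{i\in\Z}$ such that $S_{i+1}-S_i=h(T_E^i\omega)$. Then consecutive terms are distinct, and $S_j-S_i\ge-M$ whenever $i\le j$. Moreover, $T_E^i\omega\in F$ if and only if $S_i$ is smaller than both of its neighbours. Put $S'_i=S_i+1_F(T_E^i\omega)$, so that $S'_{i+1}-S'_i=h'(T_E^i\omega)$. Fix $i<j$.
\begin{itemize}
\item If $T_E^i\omega\in F$, let $i'=i-1$; otherwise let $i'=i$. In both cases $S'_i\le S_{i'}$.
\item If $T_E^j\omega\in F$, let $j'=j$; otherwise choose $j'\in\{j-1,j+1\}$ with $S_{j'}<S_j$. In both cases $S'_j\ge S_{j'}+1$.
\end{itemize}
Since $i'\le i\le j-1\le j'$, we obtain $S'_j-S'_i\ge S_{j'}-S_{i'}+1\ge-M+1$. The empty sum also satisfies this bound, because $M\ge1$. This proves the claim.

The induction hypothesis now gives $l\in\CC^+$ with $P(n')\cong P(m')\oplus P(l)$ and $h'-l\in\CC_b$. By~\eqref{eq:splitoff}, the same $l$ works for $m$ and $n$.

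If $n-m\in\CC_b$, then $l\in\CC_b$, and so $\int l\,d\mu=0$. Hence $l=0$, and $P(n)\cong P(m)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
\emph{Part (\ref{it:closure}):} The $*$-subring $\RR\cap L^0(\Omega)$ is closed under Moore--Penrose inverses and under conjugation by $u$ and $u^*$. Suppose that it contains $1_E$ and the entries of a square matrix $a$. Since $\RR$ is rationally closed, Lemma~\ref{lem:return} shows that $\RR$ contains $u_E$ and the entries of $a^{[E]}u_E$. So it contains the entries of $a^{[E]}=(a^{[E]}u_E)u_E^*$. The same argument applies with $T^{-1}$ and $u^*$ in place of $T$ and $u$. Thus $\RR\cap L^0(\Omega)$ is return-closed. It therefore contains $D$, and hence $\Sr\subset\RR$.

By Theorem~\ref{thm:reduction}, $\Sr/x\Sr$ is projective for every $x\in\Sr$. So $\Sr$ is a regular $*$-subring of $\UU$, and is therefore $*$-regular. It contains $D_0\rtimes\Z$, and hence $\RR\subset\Sr$.

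\emph{Part (\ref{it:unitregular}):} An element $x\in\RR$ is a matrix of type $(1,1)$. Theorem~\ref{thm:reduction} gives $\ker x\cong P(k)$ and $\coker x\cong P(c)$ with $k-c\in\CC_b$. So $\ker x\cong\coker x$ by Proposition~\ref{prop:matching}, and the criterion of \S\ref{ssec:regular} shows that $\RR$ is unit-regular.

\emph{Part (\ref{it:compare}):} Every finitely generated projective module is the cokernel of a matrix, so Theorem~\ref{thm:reduction} gives the first statement. Proposition~\ref{prop:matching} gives both ``if'' implications. Suppose that $x\colon P(m)\to P(n)$ is an isomorphism. Then the functions $k$ and $c$ of Theorem~\ref{thm:reduction} satisfy $P(k)=P(c)=0$, so $k=c=0$ and $n-m\in\CC_b$. Now suppose that $P(m)$ embeds in $P(n)$. Since $\RR$ is regular, the image is a direct summand, and so $P(m+l)\cong P(n)$ for some $l\in\CC^+$. Hence $n-m-l\in\CC_b$, and the ergodic sums of $n-m$ are bounded below.

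\emph{Part (\ref{it:K0}):} By~(\ref{it:compare}), the monoid of isomorphism classes of finitely generated projective modules is isomorphic to the image of $\CC^+$ in $\CC/\CC_b$. This image generates $\CC/\CC_b$, which gives the isomorphism with $K_0(\RR)$. The monoid is cancellative and has the refinement property \cite[Theorem~2.8]{Goodearl}, so $K_0(\RR)$ has Riesz interpolation. By~(\ref{it:compare}) again, the class of $h\in\CC$ is positive exactly when the ergodic sums of $h$ are bounded below. If this holds for a positive multiple of $h$, then it holds for $h$. So $K_0(\RR)$ is unperforated, and is therefore a dimension group.
\end{proof}

\section{Example: lamplighter groups and abelian-by-cyclic groups}\label{sec:groups}

From now on, $\Bbbk$ is a subfield of $\C$ that is closed under complex conjugation. For a countable group $G$, we write $\UU(G)$ for the algebra of operators affiliated with its group von Neumann algebra, and $\RR(\Bbbk G)$ for the $*$-regular closure of $\Bbbk G$ in $\UU(G)$.

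Let $G=A\rtimes\Z$, where $A$ is a countable abelian group. Let $\Omega$ be the Pontryagin dual of $A$ with its Haar measure, and let $T$ be the automorphism of $\Omega$ dual to the action of the generator of $\Z$. The Fourier transform identifies the group von Neumann algebra of $G$ with $L^\infty(\Omega)\rtimes_T\Z$, and it carries $\Bbbk G$ onto $D_0\rtimes\Z$, where $D_0$ is the $\Bbbk$-linear span of the characters of $\Omega$. So Theorem~\ref{thm:main} gives the following answer to \cite[Question~6.4]{AraGoodearl} for these groups.

\begin{theorem}\label{thm:groups}
Let $G=A\rtimes\Z$ with $A$ countable and abelian, and let $\Bbbk$ be any conjugation-closed subfield of $\C$. Then $\RR(\Bbbk G)$ is unit-regular. It is the rational closure of $D\rtimes\Z$, where $D$ is the return closure of $D_0$, and $K_0(\RR(\Bbbk G))$ is the dimension group $\CC/\CC_b$.
\end{theorem}

\subsection*{The lamplighter group}
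For $G=(\Z/2)\wr\Z$, the transformation $T$ is the shift on $\Omega=\{0,1\}^\Z$ with the uniform Bernoulli measure, and $D_0$ is the ring of locally constant $\Bbbk$-valued functions. Let $E$ be a nonempty clopen set, fix $a_0,a_1\in M_N(\Bbbk)$, and put $a(\omega)=a_{\omega_0}$. Then the entries of $a^{[E]}$ are rational series evaluated on the return word $\omega_0\cdots\omega_{r_E(\omega)-1}$. Functions of this kind appear in \cite{AraClaramunt1}, and they form the first stage in the construction of $D$. Each of their zero sets can then serve as the set $E$ at the next stage.

For example, let $E=\{\omega_0=1\}$. The constant matrix $\big(\begin{smallmatrix}1&1\\0&1\end{smallmatrix}\big)$ shows that $r_E\in D$, and then $r_E\circ T_E\in D$ by Lemma~\ref{lem:induced}. So $\BB$ contains the set
\[
\{\omega\in E:r_E(T_E\omega)=r_E(\omega)^2\},\qquad\text{whose measure is}\qquad\frac12\sum_{j\ge1}2^{-j-j^2}.
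\]

Cylinder sets already illustrate Theorem~\ref{thm:main}(\ref{it:compare}). For a word $w$, write $e_w$ for the indicator function of the set of $\omega$ in which $w$ appears starting at position $0$. Then $e_{01}-e_{10}=e_1\circ T-e_1$ belongs to $\CC_b$, and so $e_{01}$ and $e_{10}$ are equivalent in $\RR(\Bbbk G)$. They are not equivalent in $\Bbbk G$: in the representation on the orbit of $\cdots000111\cdots$, the first acts nontrivially and the second acts as zero. On the other hand, $e_0$ and $e_1$ have the same trace, but neither is subequivalent to the other in $\RR(\Bbbk G)$.

\begin{remark}\label{rmk:limits}
The induction in Theorem~\ref{thm:reduction} terminates because a matrix over a commutative ring of functions has an integer rank at each point. If $A$ is replaced by a nonabelian locally finite group, as for $S_3\wr\Z$, then normalised ranks can drop by arbitrarily small amounts, and the induction breaks down. Our argument also relies on induced transformations, and so does not apply to $(\Z/2)\wr\Z^2$. We do not know the answer to \cite[Question~6.4]{AraGoodearl} for either of these two groups.
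\end{remark}

\section{Application: \texorpdfstring{$\ell^2$}{l2}-Betti numbers arising from lamplighter groups}\label{sec:betti}

An \emph{$\ell^2$-Betti number arising from $G$} over $\Bbbk$ is the von Neumann dimension of the kernel in $\ell^2(G)^l$ of a matrix over $\Bbbk G$ with $l$ columns. This equals the dimension of the kernel of the same matrix in $\UU(G)^l$. We write $\GG(G,\Bbbk)$ for the subgroup of $\R$ that these numbers generate.

\begin{theorem}\label{thm:betti}
Let $G=A\rtimes\Z$ with $A$ countable and abelian, and let $D$ be as in Theorem~\ref{thm:groups}. Every $\ell^2$-Betti number arising from $G$ over $\Bbbk$ has the form $\int k\,d\mu$ for some $k\in\CC^+$, and $\GG(G,\Bbbk)$ is the group generated by $\{\mu(E):E\in\BB\}$.
\end{theorem}

\begin{proof}
Let $y$ be a matrix over $\Bbbk G$. By Theorem~\ref{thm:reduction}, $y\approx0_{c,k}$ for some $k,c\in\CC^+$. The same matrices implement this equivalence over $\UU$, and so the kernel of $y$ has dimension $\sum_i\mu\{k\ge i\}=\int k\,d\mu$.

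It remains to show that $\mu(E)\in\GG(G,\Bbbk)$ for $E\in\BB$. Since $1_E\in\RR(\Bbbk G)$, this is an instance of a result of Jaikin-Zapirain \cite{Jaikin}; we include a direct argument. Call a submodule of $\UU^j$ \emph{definable} if it is the image of $\ker y\subset\UU^l$ under a coordinate projection, for some matrix $y$ over $\Bbbk G$. Its dimension is then $\dim\ker y-\dim\ker y'$, where $y'$ consists of the columns of $y$ corresponding to the discarded coordinates. So its dimension belongs to $\GG(G,\Bbbk)$. Finite products, finite intersections and coordinate projections of definable submodules are definable.

Let $R$ be the set of $x\in\UU$ such that the graphs of left multiplication by $x$ and by $x^*$ are definable. By the closure properties just listed, $R$ is a $*$-subring containing $\Bbbk G$. For $\xi,\eta\in\UU$, we have $\eta=x^+\xi$ if and only if $x^*x\eta=x^*\xi$ and $\eta=x^*\zeta$ for some $\zeta\in\UU$. Since also $(x^+)^*=(x^*)^+$, the ring $R$ is closed under Moore--Penrose inverses. Hence $R$ contains $\RR(\Bbbk G)$. So for $E\in\BB$, the module $\ker(1-1_E)=1_E\,\UU$ is definable, and its dimension is $\mu(E)$.
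\end{proof}

Theorem~\ref{thm:betti} lets us compare different lamp groups by passing to factors and induced transformations.

\begin{corollary}
Suppose that $\Bbbk$ contains all roots of unity. Then $\GG(L\wr\Z,\Bbbk)$ is the same for all nontrivial finite abelian groups $L$, and it is a $\Q$-subalgebra of $\R$.
\end{corollary}

\begin{proof}
Let $q=|L|$. The system associated to $L\wr\Z$ is the uniform Bernoulli shift on $\Omega_q=\{1,\dots,q\}^\Z$, and $D_0$ is the ring of locally constant $\Bbbk$-valued functions. So the return closure, its Boolean algebra and the group $\GG(L\wr\Z,\Bbbk)$ depend only on $q$; we denote them by $D_q$, $\BB_q$ and $\GG_q$. Since $L^j\wr\Z$ is isomorphic to a subgroup of $L\wr\Z$, we have $\GG_{q^j}\subset\GG_q$ for all $j\ge1$.

Let $E\in\BB_{q'}$ have positive measure, and let $\pi\colon(E,T_E)\to(\Omega_q,T)$ be a factor map for the normalised measure on $E$. By Lemma~\ref{lem:induced}, the ring $\{f\in L^0(\Omega_q):f\circ\pi\in1_ED_{q'}\}$ is return-closed. So if $\pi^{-1}$ takes cylinder sets into $\BB_{q'}$, then it takes all of $\BB_q$ into $\BB_{q'}$.

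We apply this observation twice. The two coordinate maps from $\Omega_{q^2}=\Omega_q\times\Omega_q$ to $\Omega_q$ are independent, and so Theorem~\ref{thm:betti} gives $\GG_q\GG_q\subset\GG_{q^2}\subset\GG_q$. Thus $\GG_q$ is a ring, and it contains $1/q$. Next suppose that $q\le q'$, let $E=\{\omega\in\Omega_{q'}:\omega_0\le q\}$, and define $\pi(\omega)_i=(T_E^i\omega)_0$. These coordinates are independent and uniformly distributed, and their level sets lie in $\BB_{q'}$ by Lemma~\ref{lem:induced}. Hence $(q/q')\GG_q\subset\GG_{q'}$, and so $\GG_q=q\GG_q\subset\GG_{q'}$. Choosing $j$ with $q'\le q^j$ gives $\GG_{q'}\subset\GG_{q^j}\subset\GG_q$ as well. So all the rings $\GG_q$ coincide, and they contain $1/q$ for every $q$.
\end{proof}

\appendix
\section{}\label{sec:appendix}

Here we prove the two lemmas stated at the end of \S\ref{sec:return}.

\begin{proof}[Proof of Lemma~\ref{lem:gauss}]\label{proof:gauss}
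It suffices to construct $g$ and $h$ on each set in a finite partition of $\Omega$ into members of $\BB$. So we work on a set $E\in\BB$ on which $m$ and $n$ are constant, and use induction on $\min(m,n)$. If this minimum is $0$, there is nothing to prove. The zero set of each entry of $a$ belongs to $\BB$, so after partitioning $E$ we may assume that each entry either vanishes on $E$ or is invertible in $1_ED$. If all the entries vanish, then $r=0$ on $E$ and we take $g$ and $h$ to be identity matrices. Otherwise, we move an invertible entry to the upper left corner, scale it to $1$, and use it to clear its row and column. These operations are invertible over $1_ED$, and they put $a$ in the form $1\oplus a'$, where $a'$ is an $(n-1)\times(m-1)$ matrix. The induction hypothesis applies to $a'$. The function $r$ is constant on each set in the resulting finite partition, and so belongs to $\CC^+$.
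\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:linearise}]
Call a finite matrix over $\UU$ \emph{realisable} if it equals $vy^{-1}w$, where $v$ and $w$ are matrices over $D$, and $y=a+bu$ is a square matrix that is invertible over $\UU$, with $a$ and $b$ over $D$. Such a $y$ is invertible over $\Sr$, because $\Sr$ is rationally closed. Matrices over $D$ are realisable, and so is $u^{-1}$. Sums and products of realisable matrices are realisable, because
\[
v_1y_1^{-1}w_1+v_2y_2^{-1}w_2=\begin{pmatrix}v_1&v_2\end{pmatrix}\begin{pmatrix}y_1&0\\0&y_2\end{pmatrix}^{-1}\begin{pmatrix}w_1\\w_2\end{pmatrix}
\]
and
\[
v_1y_1^{-1}w_1\,v_2y_2^{-1}w_2=\begin{pmatrix}v_1&0\end{pmatrix}\begin{pmatrix}y_1&-w_1v_2\\0&y_2\end{pmatrix}^{-1}\begin{pmatrix}0\\w_2\end{pmatrix}.
\]
It follows that a matrix is realisable if and only if each of its entries is.

Now suppose that $x=vy^{-1}w$ is square and invertible over $\UU$. The matrix $\big(\begin{smallmatrix}y&w\\-v&0\end{smallmatrix}\big)$ has Schur complement $x$. So it is invertible, and the lower right block of its inverse is $x^{-1}$. Hence $x^{-1}$ is realisable; in particular, $u$ is realisable. Thus the realisable elements form a rationally closed subring of $\UU$ containing $D\rtimes\Z$, and this subring contains $\Sr$.
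\end{proof}

\end{document}
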